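\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}

\title{The optimal pluricanonical bound for 3-folds of general type with $\chi=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Let $V$ be a complex projective 3-fold of general type with $\chi(\OO_V)=1$. We prove that the pluricanonical map $\varphi_m$ is birational for $m=23$ and for all $m\ge 27$. No other value of $m$ works for every $V$. Moreover $\varphi_m$ is birational for all $m\ge 23$ unless the canonical model is a hypersurface of degree $46$ in $\bP(4,5,6,7,23)$, and this bound is optimal too. The bound $27$ extends to all 3-folds of general type with $\chi(\OO_V)\ne 2,3$.
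\end{abstract}
\maketitle

\section{\bf Introduction}

Pluricanonical maps are the basic tool for classifying varieties of general type. Let $V$ be a nonsingular complex projective 3-fold of general type and let $\varphi_m$ be its $m$-canonical map. One would like to know exactly which $\varphi_m$ must be birational. The best general bound in the literature is $m\ge 57$ \cite{Ch}. The worst known example is Iano-Fletcher's hypersurface $X_{46}\subset\bP(4,5,6,7,23)$ \cite{Fl}, for which $\varphi_{26}$ is not birational.

Much better bounds hold under additional assumptions. One may take $m\ge 7$ if $q(V)>0$ \cite{CH}, and $m\ge 14$ (sharp) if $\chi(\OO_V)\le 0$ \cite{CZuo} or $p_g(V)>0$ \cite{Yu}. The case $\chi(\OO_V)=1$ contains $X_{46}$. Here M.~Chen and L.~Zhu \cite{CZ} obtained the bound $63$, and then $54$ by using work of Shin. It was lowered to $46$ by Zhu and to $40$ by J.~A.~Chen and M.~Chen (see \cite[Theorem 5.5]{CC2}).

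We begin with a criterion that is valid for any value of $\chi$.

\begin{thm}\label{crit}
Let $V$ be a nonsingular projective 3-fold of general type. Assume $P_k(V)\ge 2$, $m\ge 23$ and $P_{m-k}(V)>0$. Then $\varphi_m$ is birational in each of the following cases:
$$k\le 8,\ \Vol(V)\ge\tfrac1{165};\qquad k=9,\ \Vol(V)\ge\tfrac1{149};\qquad k=10,\ \Vol(V)\ge\tfrac1{118}.$$
\end{thm}

We then study the 3-folds with $\chi=1$ that escape this criterion, and obtain our main result.

\begin{thm}\label{main}
Let $V$ be a nonsingular projective 3-fold of general type with $\chi(\OO_V)=1$. Then

(i) $\varphi_m$ is birational onto its image for $m=23$ and for all $m\ge 27$;

(ii) $\varphi_m$ is birational onto its image for all $m\ge 23$, unless the canonical model of $V$ is a hypersurface of degree $46$ in $\bP(4,5,6,7,23)$.
\end{thm}

Both statements are optimal. For $X_{46}$ and any $m$ not listed in (i), $\varphi_m$ factors through the double cover of $\bP(4,5,6,7)$. The hypersurface $X_{40}\subset\bP(3,4,5,7,20)$ of \cite{Fl} also has $\chi=1$, and its $\varphi_{22}$ is not birational for the same reason.

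\begin{cor}\label{other}
If $V$ is a nonsingular projective 3-fold of general type with $\chi(\OO_V)\ne 2,3$, then $\varphi_m$ is birational for all $m\ge 27$.
\end{cor}

We do not prove the bound $27$ for $\chi=2,3$.

The reduction to a pencil and the theory of baskets are those of \cite{CZ,CC1,CC2,CC3}. Bie, Du and Yu recently proved that every 3-fold of general type has volume at least $\frac1{420}$ \cite{BDY1}. In Section~4 we follow them in combining Riemann--Roch congruences for Weil divisors with the Hodge index theorem and with multiplication on a prime pluricanonical divisor. For volume exactly $\frac1{420}$ we quote their classification \cite{BDY2}. The use of 2-forms in Corollary~\ref{other} follows M.~Chen and Z.~Jiang \cite{CJ}.

For $\bQ$-divisors, $D\succeq D'$ means that $D-D'$ is $\bQ$-linearly equivalent to an effective $\bQ$-divisor. A $(1,2)$-surface is a surface of general type whose minimal model has $K^2=1$ and $p_g=2$.

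\section{\bf Pluricanonical systems}

By \cite{CH} we may assume $q(V)=0$ throughout the paper. Let $X$ be a minimal model of $V$, with $\bQ$-factorial terminal singularities. Put $K=K_X$ and $v=K^3$.

\begin{setup}\label{setup}{\bf Set up.}
A {\it pencil of degree $k$} consists of a resolution $\pi:Y\to X$ and a fibration $Y\to\bP^1$ whose fiber $S$ satisfies $k\pi^*K\succeq S$. There is one if $P_k\ge 2$, and in that case $\varphi_m$ separates general fibers whenever $P_{m-k}>0$.

Take $S$ very general. Let $\sigma:S\to S_0$ be the contraction onto its minimal model, and put $L=\pi^*K|_S$ and $A=\sigma^*K_{S_0}$. By Kawamata's extension theorem \cite[Theorem A]{Ka}, the map $H^0(Y,j(K_Y+S))\to H^0(S,jK_S)$ is surjective for $j\ge 2$. As in \cite[Lemma 2.1]{CC3}, one gets
\begin{equation}\label{basic}
(k+1)L\succeq A,\qquad v\ge\frac{L^2}{k}\ge\frac1{k(k+1)^2}.
\end{equation}
Let $C$ be an irreducible curve through a very general point of $S$. Then $A\cdot C\ge 2$, unless $S$ is a $(1,2)$-surface and $C$ belongs to its canonical pencil (see \cite[Lemma 2.5]{CC3} and its proof). In the latter case $A\cdot C=1$ and $A\succeq C$.

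We freely replace $S$ by a blow-up and divisors by their pull-backs. Suppose that $C$ is a general fiber of a fibration of $S$ over a curve. For a nef and big $\bQ$-divisor $Q$ on $S$, let $h_Q(y)$ be the degree on $C$ of the positive part of $Q-yC$. We define it for those $y\ge0$ for which $Q-yC$ is big, and an inequality $h_Q(1)>e$ includes the assertion that $Q-C$ is big. The function $h_Q$ is concave and non-increasing. The closed region $\Delta(Q)$ under its graph is the Okounkov polygon of $Q$ for the flag given by $C$ and a very general point of $C$. Its area is $Q^2/2$ \cite[\S6.2]{LM}.
\end{setup}

\begin{defn}
Let $s>k$ be an integer. On a smooth model above $Y$, keep the name $S$ for the strict transform and consider $N=s\pi^*K-S-E$. Here $E$ is an effective $\bQ$-divisor not containing $S$, and the union of $S$, $E$ and the exceptional divisors has simple normal crossings. If $N-\epsilon\pi^*K$ is nef for some $\epsilon>0$, we call $Q=N|_S$ {\it $s$-admissible}.
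\end{defn}

For example, $(s-k)L$ is $s$-admissible up to $\bQ$-linear equivalence. If $Q$ is $s$-admissible, then $Q+L$ is $(s+1)$-admissible. The next lemma is the usual lifting argument, as in \cite[Theorem 2.4]{CZ}.

\begin{lem}\label{lift}
Let $Q$ be $s$-admissible. Up to a fixed divisor, the restriction of $|(s+1)K|$ to $S$ contains $|K_S+\roundup Q|$. If $C$ is a general fiber of a fibration on $S$, the following hold.

(1) If $Q-2C$ is big, then $\varphi_{s+1}$ separates general fibers.

(2) If $h_Q(1)>2$, then $\varphi_{s+1}|_C$ is birational.

(3) If $h_Q(1)>1$, then $\varphi_{s+1}|_C$ has degree at most $2$, and the movable part of $|(s+1)K|$ has degree at least $4$ on $C$. In particular $(s+1)L\cdot C\ge4$.
\end{lem}

\begin{proof}
We have $K_Y+S+\roundup N\le(s+1)K_Y$, and $H^1(K_Y+\roundup N)=0$ by Kawamata--Viehweg vanishing. This gives the first assertion.

Let $P$ be the positive part of $Q-C$. By vanishing, $|K_S+C+\roundup P|$ restricts onto a complete system $|K_C+D|$ with $\deg D\ge h_Q(1)$. Since $g(C)\ge2$, this gives (2) and (3). For (1), apply the same argument to two fibers at once, and use that $H^0(K_C+D)\ne0$ when $\deg D>0$.
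\end{proof}

We recover an inequality from \cite[\S3.4]{CC3}: every curve $C$ through a very general point of $S$ satisfies
\begin{equation}\label{xi}
L\cdot C\ge\frac3{2k+3}.
\end{equation}
If $A\cdot C\ge2$ this follows from \eqref{basic}. Otherwise $(k+1)L\succeq C$, so $Q=(s-k)L$ has $h_Q(1)\ge(s-2k-1)L\cdot C$. Now apply Lemma~\ref{lift}(3) with the least integer $s>2k+1+1/(L\cdot C)$.

\begin{lem}\label{poly}
Let $Q$ be nef and big, and put $d=Q\cdot C$.

(1) If $d\le4$ and $Q^2>8$, then $h_Q(1)>2$ or $Q-2C$ is big.

(2) If $d>1$ and $Q^2>\max\{2d,\,d^2/(d-1)\}$, then $h_Q(1)>1$.
\end{lem}

\begin{proof}
If (1) fails, then $\Delta(Q)$ lies in the rectangle $[0,2]\times[0,4]$, on one side of a line through its center. So its area is at most $4$, a contradiction.

If (2) fails, then $\Delta(Q)$ lies in the trapezoid of height $d$ cut out by a line through $(1,1)$ which is vertical or has slope at most $1-d$. The width of this trapezoid at height $d/2$ is at most $\max\{1,d/(2d-2)\}$. This contradicts the assumption on $Q^2$.
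\end{proof}

\begin{setup}\label{body}{\bf A convex body.}
Fix a fibration on a blow-up of $S$, a very general fiber $C$ and a very general point of $C$. Take the Okounkov body of $K_Y+S$ for this flag, and translate it by $(-1,0,0)$. Call the result $\Delta$, with coordinates $(x,y,z)$. It projects onto an interval $-1\le x\le\tau$, where $\tau\ge 1/k$.

By \cite[Theorems A and 4.26]{LM}, the part $x\ge0$ of $\Delta$ has volume $v/6$. For $x<\tau$, the slice $\Delta_x$ is the Okounkov body of the linear series that $K_Y-xS$ cuts on $S$. Its area is $w(x)/2$, where $w(x)=\operatorname{vol}_{Y|S}(K_Y-xS)$ does not depend on $C$. The slices decrease as $x$ increases, since $S$ moves in a free pencil. We have $\Delta_0=\Delta(L)$, and $\Delta_{-1}=\Delta(A)$ by the extension theorem.
\end{setup}

\begin{lem}\label{vol}
For $s>k$ there are $s$-admissible divisors $Q_i\succeq(s-k)L$ such that $\Delta(Q_i)\subset s\Delta_{1/s}$ and $Q_i^2\to s^2w(1/s)$. Moreover
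$$s^2w(1/s)\ge\min_{0\le\mu\le k}\ (s-\mu)^2\max\{\mu v,\ (1+\mu)^{-2}\}.$$
\end{lem}

\begin{proof}
Resolve the system $|j((s-\epsilon)\pi^*K-S)|$, where $j$ is large and divisible. Let $M$ be its movable part, and take $N\sim_\bQ M/j+\epsilon\pi^*K$. Up to a fixed divisor not containing $S$, the system contains the free system $|j(s-\epsilon-k)\pi^*K|$. Hence $N|_S\succeq(s-k)L$.

As $S$ is not in the augmented base locus of $N$, the series that $N$ cuts on $S$ has Okounkov body $\Delta(N|_S)$. This gives the inclusion. The convergence, as $j\to\infty$ and $\epsilon\to0$, is Fujita approximation for restricted volumes \cite[Theorem 2.13]{ELMNP}.

By the Brunn--Minkowski inequality, $\sqrt w$ is concave. Let $(1-\mu x)/\eta$ be a supporting line at $x=1/s$. Then $0\le\mu\le1/\tau\le k$. We have $\eta\le1+\mu$, because $w(-1)=A^2\ge1$. We also have $\mu\eta^2v\le1$, because $v=3\int_0^\tau w$. Since $s^2w(1/s)=(s-\mu)^2/\eta^2$, the inequality follows.
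\end{proof}

We shall use the following Reider-type theorem of Ma\c sek and Langer (\cite[Theorem 0.1]{La}; see also \cite[\S2]{Zh}).

\begin{thm}\label{reider}
Let $Q$ be a nef $\bQ$-divisor on a smooth projective surface $S$ with $Q^2>8$, and put $\theta=4/(1+\sqrt{1-8/Q^2})$. Suppose that $|K_S+\roundup Q|$ does not separate two distinct points lying outside the fractional part of $Q$. Then there is an irreducible curve $C$ which either passes through both points and has $Q\cdot C\le\theta$, or passes through one of them and has $Q\cdot C\le\theta/2$.
\end{thm}

\begin{thm}\label{key}
Assume $P_k\ge2$ for some $k\le10$, and $v\ge\frac1{165}$. Let $m\ge23$ with $P_{m-k}>0$, and suppose that $\varphi_m$ is not birational.

(1) The map $\varphi_m$ is generically finite of degree $2$.

(2) If $k=10$, assume moreover $v\ge\frac1{136}$. Then $k\ge9$. There is a curve through a very general point of $X$ on which the movable part of $|19K|$ has degree $4$, and whose $K$-degree $\xi$ satisfies
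$$\frac4{19}\le\xi<\frac5{22},\qquad k\Big(22-k-\frac2\xi\Big)\frac2\xi\le\frac2v.$$
\end{thm}

\begin{proof}
In Lemma~\ref{vol}, use $(1+\mu)^{-2}$ for $\mu\le4.85$ and $\mu v$ for $\mu\ge4.85$. The minimum of $\mu(s-\mu)^2$ on a subinterval of $[0,s]$ is attained at an end point. We get
\begin{equation}\label{num}
22^2w(\tfrac1{22})>8.5,\quad 20^2w(\tfrac1{20})>6,\quad
18^2w(\tfrac1{18})>\begin{cases}4.4&(k\le9),\\ 4.7&(v\ge\frac1{136}).\end{cases}
\end{equation}

{\bf Step 1}. {\it There is a fibration on $S$ such that $\varphi_m$ is not birational on its general fiber.}

Since $\varphi_m$ separates the fibers $S$, the map $\varphi_m|_S$ is not birational. Take a $22$-admissible $Q$ from Lemma~\ref{vol} with $Q^2>8.5$. Then $Q\succeq12L\succeq\frac{12}{11}A$, and $\theta<3.22$ in Theorem~\ref{reider}.

Consider an irreducible covering family $\{C_t\}$ of irreducible curves with $Q\cdot C_t<3.22$, and let $C$ be a general member. Then $A\cdot C\le2$, and $C^2\le1$ by the Hodge index theorem.

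Suppose that $C^2=1$ and that the point $C\cap C_t$ varies with $t$. Then $\operatorname{Pic}^0(S)$ maps onto the Jacobian of the normalization of $C$, so $q(S)\ge2$. Hence $A^2\ge2p_g(S)\ge4$ by \cite{De}. The Hodge index theorem now forces $\sigma(C)^2=1$ and $K_{S_0}\cdot\sigma(C)=2$, which is impossible by parity. So $C^2=0$ after blowing up at most one base point, and the family is a fibration. There are at most countably many such fibrations.

Suppose that $\varphi_m$ is birational on the general fiber of each of them. Choose two distinct points of $S$ with the same image, each of them very general. They lie on no common fiber. Theorem~\ref{reider}, applied to $Q+(m-23)L$, then shows that one of these fibrations has $Q\cdot C<1.61$. Since $\Delta(Q)$ has area greater than $4$, the divisor $Q-2C$ is big. By Lemma~\ref{lift}(1), $\varphi_m|_S$ is birational, a contradiction.

We fix a fibration with $Q\cdot C<3.22$ for which $\varphi_m|_C$ is not birational, and put $\xi=L\cdot C$. By Lemmas~\ref{lift}(2) and \ref{poly}(1), $Q-2C$ is big.
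\medskip

{\bf Step 2}. {\it A supporting plane.}

By Lemmas~\ref{lift}(2) and \ref{vol}, the point $(1,2)$ is not interior to $22\Delta_{1/22}$. So $\Delta$ is disjoint from the open positive orthant with vertex $\frac1{22}(1,1,2)$. Separating these two convex sets, we find $a,b,c\ge0$ with
$$a+b+c=22,\qquad ax+by+\tfrac12cz\le1\ \text{ on }\Delta.$$
Comparing volumes gives $abc\le2/v\le330$.

The body $\Delta$ contains $(\frac1k,0,0)$, $(0,0,\xi)$ and $\frac1{22}(1,2,0)$. By \ref{setup} it also contains $(-1,0,2)$ or $(-1,1,0)$. Hence
\begin{equation}\label{region}
a\le k,\qquad c\le2/\xi,\qquad b\le c,\qquad b\le a+1.
\end{equation}
For the $s$-admissible divisors of Lemma~\ref{vol}, the degree $d=Q_i\cdot C$ satisfies
\begin{equation}\label{d}
(s-k)\xi\le d\le2(s-a)/c.
\end{equation}
The function $abc$ is log-concave, so its minimum on a convex polygon is attained at a vertex. Let $\Pi$ be the region $a\le10$, $b\le c$, $b\le a+1$ in the plane $a+b+c=22$.
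\medskip

{\bf Step 3}. {\it Take $s=20$.}

The part $b\ge2+c/2$ of $\Pi$ has vertices
$$(\tfrac{20}3,\tfrac{23}3,\tfrac{23}3),\quad(10,6,6),\quad(10,\tfrac{16}3,\tfrac{20}3),\quad(\tfrac{23}4,\tfrac{27}4,\tfrac{19}2),$$
and $abc>330$ at each of them. So $b<2+c/2$. Now \eqref{d} and \eqref{xi} give $\frac{30}{23}\le d<3$, whence $\max\{2d,d^2/(d-1)\}<6$.

By \eqref{num} and Lemma~\ref{poly}(2), $h_{Q_i}(1)>1$ for large $i$. Lemma~\ref{lift}(3) gives $\xi\ge\frac4{21}$. Applied to $Q_i+(m-21)L$, it also shows that $\varphi_m|_C$ has degree $2$. Since $\varphi_m$ separates the surfaces $S$ and the curves $C$, this proves (1).
\medskip

{\bf Step 4}. {\it Take $s=18$.}

We now know $c\le10.5$. The part $c\le10.5$, $b\ge4+c/10$ of $\Pi$ has vertices
$$(\tfrac{20}3,\tfrac{23}3,\tfrac{23}3),\ \ (10,6,6),\ \ (10,\tfrac{52}{11},\tfrac{80}{11}),\ \ (6.45,5.05,10.5),\ \ (5.25,6.25,10.5),$$
and again $abc>330$ at each of them. So $b<4+c/10$, and \eqref{d} gives $d<2.2$.

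We also have $d\ge\frac{12}7$ if $k\le9$, and $d\ge\frac{32}{21}$ if $k=10$. Thus $\max\{2d,d^2/(d-1)\}$ is less than $4.4$ in the first case and less than $4.5$ in the second. As in Step~3, the movable part of $|19K|$ has degree at least $4$ on $C$, and $\xi\ge\frac4{19}$.
\medskip

{\bf Step 5}. Put $k'=\max\{k,8\}$ and $c_0=\max\{2/\xi,\,8.8\}$, so that $c_0\le9.5$. The part $a\le k'$, $c\le c_0$ of $\Pi$ has vertices
$$(\tfrac{20}3,\tfrac{23}3,\tfrac{23}3),\ \ (k',\tfrac{22-k'}2,\tfrac{22-k'}2),\ \ (\tfrac{21-c_0}2,\tfrac{23-c_0}2,c_0),\ \ (k',22-k'-c_0,c_0).$$
At the first three we have $abc>330$. Therefore $k'(22-k'-c_0)c_0\le2/v$.

For $k'=8$ the left side is at least $342$, so $k\ge9$. If $c_0=8.8$, the left side is $332.64$ for $k=9$ and $281.6$ for $k=10$, and both values are too large. So $c_0=2/\xi>8.8$. In particular $19\xi<5$, and the degree in Step~4 is exactly $4$.
\end{proof}

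Since $8.8<2/\xi\le9.5$, the last inequality of Theorem~\ref{key} gives $v\le\frac8{1197}<\frac1{149}$ for $k=9$, and $v\le\frac4{475}<\frac1{118}$ for $k=10$. This proves Theorem~\ref{crit}.

\section{\bf Plurigenera and baskets of 3-folds with $\chi=1$}

\begin{setup}\label{ass}{\bf Assumption.}
In Sections 3--5 we assume that $\chi(\OO_X)=1$ and that $\varphi_m$ is not birational for some $m\ge23$. We shall show that $v=\frac1{420}$.
\end{setup}

By \cite[Theorem 1.2, Lemma 3.2, Corollary 3.13, Theorem 3.14]{CC2} we have
\begin{equation}\label{known}
v\ge\tfrac1{420},\quad P_{10}\ge2,\quad P_n>0\ \ (n\ge7),\quad P_{n+2}\ge P_n+P_2\ \ (n\ge2).
\end{equation}
Let $B$ be Reid's basket of $X$. An entry $Q=(b,r)$ stands for a point $\frac1r(a,-a,1)$ with $ab\equiv1\pmod r$. Put $f_Q(i)=\overline{bi}\,(r-\overline{bi})/r$, where the bar denotes the residue modulo $r$. All the plurigenera quoted below are computed from Reid's formula \cite{YPG}, in the form
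\begin{equation}\label{RR}
P_{n+1}-P_n=\frac{n^2v}2-2+\frac12\sum_{Q\in B}f_Q(n)\qquad(n\ge2).
\end{equation}

\begin{lem}\label{low}
We have $p_g=P_2=0$, $P_n\le1$ for $n\le5$, and $P_6\le2$.
\end{lem}

\begin{proof}
Suppose $P_k\ge2$ for some $k\le5$. If $S$ is a $(1,2)$-surface with canonical curve $C$, then $v\ge L\cdot C/30\ge\frac1{130}$ by \eqref{basic} and \eqref{xi}, and Theorem~\ref{crit} applies. Otherwise take $Q=(m-1-k)L\succeq\frac{17}6A$. It has $Q^2>8$, and its degree on every curve through a very general point exceeds $4$. So Theorem~\ref{reider} applies. In both cases $\varphi_m$ is birational, contrary to \ref{ass}.

Now $P_4\ge2P_2$ gives $P_2=0$, and hence $p_g=0$. If $P_6\ge3$, then $v\ge\frac1{162}$ by \cite[Table A]{CC2}, and Theorem~\ref{crit} applies again.
\end{proof}

Let $g:X\to Z$ be the morphism onto the canonical model, and let $R=\bigoplus R_n$ be the canonical ring. Since $q=p_g=0$ and $\chi=1$, we have $h^2(\OO_X)=0$. By vanishing and duality, $H^i(Z,nK_Z)=0$ for $i=1,2$ and all $n$. So $R$ is a normal Cohen--Macaulay domain.

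\begin{prop}\label{list}
Either $v=\frac1{420}$, or $B$ is one of the following baskets, each listed with its volume:
{\small
$$\begin{array}{ll@{\qquad}ll}
B_1=\{(6,13),(1,3),(3,10)\}&\frac1{390}&B_7=\{(1,2),(5,11),(1,3),(3,10)\}&\frac1{165}\\[2pt]
B_2=\{(1,2),(6,13),(1,3),2(1,5)\}&\frac1{390}&B_8=\{(5,12),(2,5),(3,8)\}&\frac1{120}\\[2pt]
B_3=\{(1,2),(5,11),(4,13)\}&\frac1{286}&B_9=\{(3,7),(7,18)\}&\frac1{126}\\[2pt]
B_4=\{2(4,9),(1,4),(1,5)\}&\frac1{180}&B_{10}=\{(7,17),(3,8)\}&\frac1{136}\\[2pt]
B_5=\{(2,5),(4,11),3(1,4)\}&\frac1{220}&B_{11}=\{(5,12),(5,13)\}&\frac1{156}\\[2pt]
B_6=\{2(2,5),(1,3),(2,7),2(1,4)\}&\frac1{210}
\end{array}$$}
\end{prop}

\begin{proof}
{\bf Step 1}. We recall the canonical sequence of $B$ from \cite[\S\S2--3]{CC1}, for $\chi=1$ and $P_2=0$. The initial basket consists of
\begin{itemize}
\item $5-4P_3+P_4$ entries $(1,2)$;
\item $4+2P_3-3P_4+P_5$ entries $(1,3)$;
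\item $1+P_3+2P_4-P_5$ entries $(1,r)$ with $r\ge4$.
\end{itemize}
Let $\sigma_j$ be the number of its entries with $r\ge j$. The basket $B^{(5)}$ is obtained by replacing $2-P_3+2P_5-P_6-\sigma_5$ pairs $\{(1,2),(1,3)\}$ by $(2,5)$. One has
$$P_7=P_4+P_5+P_6-P_3-\sigma_5-\sigma_6,\qquad K^3=\sum b^2/r-4+P_3.$$

The basket $B$ arises from $B^{(5)}$ by merging disjoint groups $\{i(b_1,r_1),\,j(b_2,r_2)\}$ into single entries $(ib_1+jb_2,\,ir_1+jr_2)$. Here $\gcd(i,j)=1$, and $b_1/r_1$, $b_2/r_2$ are consecutive terms of the sequence $\frac12,\frac25,\frac13,\frac14,\frac15,\dots$. Such a merger lowers $K^3$ by
\begin{equation}\label{loss}
\frac{ij}{r_1r_2(ir_1+jr_2)}.
\end{equation}

By Lemma~\ref{low} and \eqref{known}, we have $P_3\le P_5\le1$, $P_4\le1$, $\max\{P_3,P_4\}\le P_6\le2$ and $P_7\ge1$. The table lists every resulting $B^{(5)}$ with $K^3>0$. In each row, $P_k\ge2$ holds by \eqref{RR} or \eqref{known}. The last column, computed from \eqref{loss}, gives all the positive values of $v$ below the bound of Theorem~\ref{crit} for this $k$. For instance, in the second row the losses $\frac3{110}+\frac1{60}$, $\frac3{110}+\frac1{52}$ and $\frac2{65}+\frac1{60}$ give $B_7$, $B_3$ and $B_1$.

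{\small\renewcommand{\arraystretch}{1.25}
$$\begin{array}{c|l|c|c|l}
P_3P_4P_5P_6&B^{(5)}&K^3&k&\text{small volumes}\\ \hline
0010&(1,2),4(2,5),(1,3)&\frac1{30}&10&\frac1{120},\frac1{126},\frac1{136},\frac1{156}\\
0001&4(1,2),(2,5),3(1,3),(1,4)&\frac1{20}&9&\frac1{165},\frac1{286},\frac1{390}\\
0011&2(1,2),3(2,5),2(1,3)&\frac1{15}&7&\\
0101&5(1,2),(2,5),3(1,4)&\frac1{20}&7&\\
0101&6(1,2),(1,3),2(1,4),(1,5)&\frac1{30}&8&\\
0111&4(1,2),2(2,5),(1,4),(1,5)&\frac1{20}&7&\frac1{180},\frac2{693}\\
0111&4(1,2),2(2,5),(1,4),(1,6)&\frac1{60}&10&\frac1{420}\\
0111&5(1,2),(2,5),(1,3),2(1,5)&\frac1{30}&8&\frac1{390}\\
1111&2(2,5),2(1,3),3(1,4)&\frac1{60}&7&\frac1{210},\frac1{220},\frac1{660}\\ \hline
0002&5(1,2),4(1,3),(1,4)&\frac1{12}&6&\\
0012&3(1,2),2(2,5),3(1,3)&\frac1{10}&6&\\
0102&6(1,2),(1,3),3(1,4)&\frac1{12}&6&\\
0112&4(1,2),2(2,5),2(1,4)&\frac1{10}&6&\\
0112&5(1,2),(2,5),(1,3),(1,4),(1,r),\ 5\le r\le8&\frac1r-\frac7{60}&6&\frac1{210},\frac1{252}\\
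0112&6(1,2),2(1,3),(1,5),(1,r),\ 5\le r\le7&\frac1r-\frac2{15}&6&\\
1012&(2,5),6(1,3),(1,4)&\frac1{20}&6&\\
1012&(1,2),7(1,3),(1,5)&\frac1{30}&6&\\
1112&(1,2),(2,5),3(1,3),3(1,4)&\frac1{20}&6&\frac3{770}\\
1112&2(1,2),4(1,3),2(1,4),(1,5)&\frac1{30}&6&\frac1{210},\frac1{255},\frac1{455}
\end{array}$$}

The values $\frac1{455}$ and $\frac1{660}$ contradict \eqref{known}. The value $\frac2{693}$ is impossible, because $P_7\ge2$ implies $v\ge\frac1{336}$ \cite[Corollary 1.5]{CC3}. The other values in the upper half of the table are those of the statement.
\medskip

{\bf Step 2}. It remains to exclude the lower half, where $P_6=2$. The two baskets of volume $\frac1{210}$ are
$$\{(7,15),(2,7),(1,6)\},\qquad\{2(1,2),(1,3),(3,10),(2,7),(1,5)\},$$
and both have $P_9=3$. The other three are
\begin{gather*}
\{3(1,2),(4,9),(1,3),(1,4),(1,7)\},\qquad\{(3,7),(3,10),(3,11)\},\\
\{2(1,2),(1,3),(5,17),(1,5)\},
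\end{gather*}
and they have $v\le\frac1{252}$ and $P_{11}\ge3$.

Consider the pencil $|6K|$. If $S$ is not a $(1,2)$-surface and $P_n\ge3$, then \cite[Corollary 3.1]{CC3} gives
$$v\ge\min\Big\{\frac8{n(n+2)^2},\ \frac1{21n}\Big\}.$$
This is $\frac1{189}$ for $n=9$ and exceeds $\frac1{233}$ for $n=11$, a contradiction.

So $S$ is a $(1,2)$-surface. Its canonical curve $C$ satisfies $v\ge L^2/6\ge L\cdot C/42\ge\frac1{210}$, and equality must hold throughout. Thus the image of $S$ in $Z$ is the whole divisor of a section $y_6\in R_6$. As $h^1(K_Y)=0$, the system $|K_Y+S|$ restricts onto $|K_S|$. So some $y_7\in R_7$ vanishes on $C$ but not on $S$.

The curve $y_6=y_7=0$ on $Z$ has degree $42v=L\cdot C$. Since $R$ is Cohen--Macaulay, $(y_6,y_7)$ is therefore the prime ideal of the image of $C$. This ideal is zero in degree $8$, while $P_8\ge P_6=2$. So $|8K|$ moves on $C$ and $8L\cdot C\ge2$. This contradicts $L\cdot C=\frac15$.
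\end{proof}

\begin{prop}\label{four}
The basket $B$ is not $B_7$, $B_8$, $B_9$ or $B_{10}$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{key}(2), with $k=9$ for $B_7$ and $k=10$ otherwise. Let $I$ be the Cartier index of $X$, so that $e=I\xi$ is an integer. Write $19\pi^*K=M+F$, where $M$ is the movable part. The coefficients of $F$ are integers, except over a point of index $r$, where they lie in $\frac1r\bZ$. Since $F$ has degree $19\xi-4$ on the curve, $19e-4I$ lies in the semigroup generated by the numbers $I/r$. The range $\frac4{19}\le\xi<\frac5{22}$ leaves the following possibilities.
$$\begin{array}{c|c|c|c|c}
&I&e&19e-4I&I/r\\ \hline
B_7&330&70,\dots,74&10,29,48,67,86&30,33,110,165\\
B_8&120&26,27&14,33&10,15,24\\
B_9&126&27,28&9,28&7,18\\
B_{10}&136&29,30&7,26&8,17
\end{array}$$
Only $B_9$ with $\xi=\frac29$ passes this test. For it the last inequality of Theorem~\ref{key} reads $270\le252$, which is false.
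\end{proof}

\section{\bf Prime pluricanonical divisors}

In this section we treat $B_1,\dots,B_6$. We first show that the pluricanonical divisors of lowest degree are prime.

\begin{lem}\label{kappa}
Let $D\subset X$ be a prime divisor with $\ell=K^2\cdot D>0$. Put $\kappa=-K\cdot D\cdot(K+D)$, and let $r$ be the largest index of a point of $X$. Then $\kappa\le\max\{3\sqrt\ell,\,2r\ell\}$.
\end{lem}

\begin{proof}
Suppose not, and choose a rational number $t<\kappa/\ell$ with $t^2\ell>9$ and $t>2r$. Let $T$ be a resolution of $D$, and let $H$ be the pull-back of $K$ to $T$. By adjunction $K_T\cdot H\le-\kappa$. So $K_T+tH$ is not pseudo-effective.

Since $H$ is nef, the $(K_T+tH)$-minimal model program contracts only $(-1)$-curves, and it ends with $\bP^2$ or a $\bP^1$-bundle. In the first case the pull-back $h$ of a line satisfies $\ell\le(H\cdot h)^2<9/t^2$, a contradiction. So $T$ has a ruling whose general fiber $F$ satisfies $0<H\cdot F<2/t<1/r$.

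A curve of such a small degree passes through at least two non-Gorenstein points of $X$. Let $E$ be the reduced sum of the horizontal curves of $T$ that map to points of $X$. Then $E\cdot F\ge2$. For general fibers $F$ and $F'$, the curve $G=E+F+F'$ is connected, contains a cycle and dominates the base of the ruling. By Riemann--Roch, $h^0(K_T+G)\ge p_a(G)-q(T)\ge1$. Intersecting with $H$ gives $\kappa\le2H\cdot F<4/t$. Hence $t^2\ell<4$, a contradiction.
\end{proof}

\begin{prop}\label{prime}
A non-zero element of $R_n$ generates a prime ideal in each of the following cases: $n=6,7$ and $B\in\{B_1,B_2,B_3\}$; $n=4$ and $B=B_4$; $n=3$ and $B\in\{B_5,B_6\}$.
\end{prop}

\begin{proof}
Otherwise there is a prime divisor $D$ on $X$ with $K^2\cdot D=cv$ and $0<c\le n/2$. Put $\delta=-K\cdot(D-cK)^2$. It is non-negative by the Hodge index theorem.
\medskip

{\bf Step 1}. {\it We have $c\in\bZ$ and $\delta=0$.}

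Let $M$ be a Weil divisor on $X$, locally equivalent to $i_QK$ at the entries $Q=(b,r)$ of $B$. Reid's formula \cite[(10.2)]{YPG} implies the congruences \cite[(2.3)]{BDY1}
\begin{equation}\label{cong}
K^2\cdot M\equiv\sum_Q\frac{b^2i_Q}r\pmod1,\qquad-K\cdot M^2\equiv\sum_Qf_Q(i_Q)\pmod2.
\end{equation}
For $B_1,\dots,B_5$ the number $1/v$ is the Cartier index, so $c\in\bZ$. For $B_6$ we have $2c\in\bZ$.

If $c\in\bZ$, take $M=D-cK$, so that $K^2\cdot M=0$. By \eqref{cong}, the $i_Q$ at the entries of any given index $r$ add up to $0$ modulo $r$. So only repeated entries contribute to $\sum f_Q(i_Q)$. Their non-zero contributions are as follows:
$$\begin{array}{ll@{\qquad}ll}
\text{two of index }5:&\frac85,\frac{12}5;&\text{two of index }9:&\frac{16}9,\frac{28}9,4,\frac{40}9;\\[3pt]
\text{two of index }4:&\frac32,2;&\text{three of index }4:&\frac32,2,\frac52.
\end{array}$$
Hence $\delta=0$ or $\delta\ge\frac25$. The same list shows the following.
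\begin{itemize}
\item[($*$)] If $K^2\cdot M=K\cdot M^2=0$, then all the $i_Q$ vanish, with two possible exceptions: the values $3,-3$ at the entries of index $9$ in $B_4$, and the values $2,2$ at two entries of index $4$ in $B_5$ or $B_6$.
\end{itemize}
In Lemma~\ref{kappa} we have $\kappa=\delta-c(c+1)v$, $\ell=cv\le\frac1{90}$ and $r\le13$. If $\delta\ge\frac25$, then $\kappa\ge\frac25-\frac{12}{286}>0.35$. This contradicts that lemma.

Suppose now that $B=B_6$ and $c\in\{\frac12,\frac32\}$. Take $M=D-(c-\frac12)K$, so that $K^2\cdot M=\frac1{420}$. The sums of the $i_Q$ at the indices $3,7,5,4$ are then congruent to $2,4,1,1$ respectively. Modulo $1$ this gives
$$\delta\equiv\tfrac1{840}+\tfrac23+\tfrac67+\tfrac34+\beta,\qquad\beta\in\{\tfrac65,\tfrac85,2\}.$$
So $\delta\ge\frac{11}{40}$ and $\kappa\ge\frac9{35}$, while $\ell\le\frac1{140}$ and $r=7$. This again contradicts Lemma~\ref{kappa}.
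\medskip

{\bf Step 2}. {\it Riemann--Roch for a torsion class.}

Now $M=D-cK$ satisfies $K^2\cdot M=K\cdot M^2=0$. So it is numerically trivial on a general member of a free multiple of $K$. Since $q=0$, the Lefschetz theorem for class groups shows that $\Lambda=g_*M$ is torsion in $\operatorname{Cl}(Z)$ \cite[Proposition 4.1]{BDY1}. By negativity on that general member, $M-g^*\Lambda$ is supported on divisors contracted to points.

We use the successive pull-back of Jiang, Liu and Liu \cite{JLL}. Start from a small $\bQ$-factorialization of $Z$ and extract the crepant divisors one at a time. This ends with a minimal model $X'$, which has basket $B$. Pull back $j\Lambda$ and round down at each step, and call the result $M_j$.

Each round-down is nef over the preceding model. So relative vanishing gives $\chi(Z,aK+j\Lambda)=\chi(X',aK+M_j)$ for all integers $a$. Rounding affects only divisors over points of $Z$. Hence $K^2\cdot M_j=K\cdot M_j^2=0$, and ($*$) applies to $M_j$. Put $e_j(a)=\chi(Z,aK+j\Lambda)-\chi(Z,aK)$. Reid's formula and vanishing give
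\begin{gather*}
e_j(a+1)-e_j(a)=\tfrac12\sum_Q\big(f_Q(a+i_Q)-f_Q(a)\big),\\
h^0(Z,aK+j\Lambda)=P_a+e_j(a)\qquad(a\ge2),
\end{gather*}
where the $i_Q$ are those of $M_j$.
\medskip

{\bf Step 3}. For $B_1$, $B_2$ and $B_3$, each function $e_j$ is constant. It is non-negative since $P_2=0$, and $e_{-j}=-e_j$ by Serre duality. So $e_j=0$. As $c\le3$, the effective divisor $D$ or $2D$ gives $P_2>0$ or $P_3>0$. Both are false for these baskets.

For $B_4$, $B_5$ and $B_6$ we have $c\le2$, so $e_j(2)\ge1$ for $j=1$ or $j=2$. By ($*$) and the difference formula, $e_j(4)=e_j(2)$ for $B_4$, and $e_j(5)=e_j(2)$ for $B_5$ and $B_6$. Since $P_4=P_5=1$, we obtain a pencil of degree $4$ or $5$ respectively. Then \eqref{basic} gives $v\ge\frac1{100}$ or $v\ge\frac1{180}$ respectively, a contradiction.
\end{proof}

When $P_n=1$ we write $x_n$ for a generator of $R_n$.

\begin{prop}\label{easy}
The basket $B$ is not $B_1$, $B_2$, $B_4$ or $B_5$.
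\end{prop}

\begin{proof}
In the graded domain $\bar R=R/(x_n)$, multiplication by a non-zero element of degree $a$ gives $\dim\bar R_{a+b}\ge\dim\bar R_b$. The following values contradict this.
$$\begin{array}{c|c|c|c|l|l}
&n&a&b&\dim\bar R_b&\dim\bar R_{a+b}\\ \hline
B_1&6&7&9&P_9-P_3=2&P_{16}-P_{10}=3-2\\
B_2&6&7&9&P_9-P_3=3&P_{16}-P_{10}=4-3\\
B_4&4&5&7&P_7-P_3=2&P_{12}-P_8=3-2\\
B_5&3&5&8&P_8-P_5=2&P_{13}-P_{10}=4-3
\end{array}$$
In each row $\dim\bar R_a=1$.
\end{proof}

\begin{prop}\label{286}
The basket $B$ is not $B_3$.
\end{prop}

\begin{proof}
Here $P_1=\dots=P_5=0$, and $P_6,\dots,P_{18}$ are $1,1,1,2,2,2,2,3,2,3,4,4,5$. The domain $\bar R=R/(x_7)$ agrees with $R$ in degrees $6,8,9,10,11$. It has dimensions $2,2,3$ in degrees $16,17,18$. Hence
\begin{equation}\label{rel}
\bar R_{16}=x_6\bar R_{10},\qquad x_6\bar R_{11}=x_8\bar R_9,\qquad\bar R_{18}=\operatorname{Sym}^2\bar R_9.
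\end{equation}
Let $y,y'$ be a basis of $R_9$, and let $u$ run through a basis of $R_{11}$. Let $D\subset X$ be the strict transform of the divisor of $x_7$ on $Z$. By \eqref{rel}, the following functions on $D$ are rational functions of $y'/y$:
$$x_6^3/y^2,\qquad x_8^3/(x_6y^2),\qquad x_6u/(x_8y).$$

Let $\Gamma$ be the normalization of a component of a general fiber of $y'/y$ on $D$. These functions are non-zero constants on $\Gamma$. So the $\bQ$-divisors cut on $\Gamma$ by $x_6,x_8,y,u$ are $6\Theta,8\Theta,9\Theta,11\Theta$, for a single effective $\bQ$-divisor $\Theta$. We have $0<\deg\Theta=K\cdot\Gamma\le9\cdot7\,v=\frac{63}{286}$.

Over a point of index $r$, the coefficients of $\Theta=9\Theta-8\Theta$ lie in $\frac1r\bZ$. It follows that some point $p$ of $\Gamma$ has coefficient $a/r$, where $a\in\{1,2\}$ and $p$ lies over the point of index $r=11$ or $r=13$.

These two points of $X$ are cyclic quotient singularities. At each of them, a local section of $nK$ is a power series of degree $n$ modulo $r$ in coordinates $z_1,z_2,z_3$. The coordinates have degrees $(-1,2,-2)$ for $r=11$ and $(-1,3,-3)$ for $r=13$. Measure orders at $p$ in units of $1/r$. Comparing with $(y/x_8)^n$, we see that a series of degree $n$ has order infinite or congruent to $na$ modulo $r$. So the orders of $z_1,z_2,z_3$ are at least the following weights.
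$$\begin{array}{c|cc}
&a=1&a=2\\ \hline
r=11&(10,2,9)&(9,4,7)\\
r=13&(12,3,10)&(11,6,7)
\end{array}$$
For $n=6,8$, the series $x_n$ has order exactly $na$. So it contains a monomial whose weight is at most $na$ and congruent to $na$ modulo $r$.

For $r=13$ and $n=8$ there is no such monomial. Hence $r=11$. For $n=6$ the only such monomial is $z_2^3$, which therefore occurs in $x_6$. Also every element of $R_{11}$ vanishes at this point, because each $u$ has positive order at $p$.

Now restrict to the $z_2$-axis. The section $x_6^3$ has order $9$ there. Elements of $R_9$ have order at least $10$, and elements of $R_{11}$ have order at least $11$. But $x_6^3\in\operatorname{Sym}^2R_9+x_7R_{11}$ by \eqref{rel}, a contradiction.
\end{proof}

\begin{prop}\label{210}
The basket $B$ is not $B_6$.
\end{prop}

\begin{proof}
This is the basket of $X_{40}$, so the Hilbert series of $R$ is
$$\frac{1+t^{20}}{(1-t^3)(1-t^4)(1-t^5)(1-t^7)}.$$
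Choose $y\in R_7\setminus\bC x_3x_4$. The elements $x_4,x_5,y$ are non-zero in the domain $R/(x_3)$. So an irreducible homogeneous relation among $x_3,x_4,x_5,y$ has at least two monomials free of $x_3$. Its degree is therefore at least $12$, and at least $20$ if it does not involve $y$.

If $x_3,x_4,x_5$ are algebraically dependent, they map $X$ onto a curve of degree at least $\frac{20}{60}$ in $\bP(3,4,5)$. This gives a pencil of degree $3$, contrary to \eqref{basic}.

If $x_3,x_4,x_5,y$ are dependent, they thus map $X$ onto a surface of degree at least $\frac{12}{420}$ in $\bP(3,4,5,7)$. The fibers lie in members of the pencil $|7K|$. So \eqref{xi} gives $v\ge\frac1{35}\cdot\frac3{17}>\frac1{210}$, a contradiction.

Hence $R'=\bC[x_3,x_4,x_5,y]$ is a polynomial ring. The map $Z\dashrightarrow\bP(3,4,5,7)$ has degree $d\ge2$, since $Z$ is not rational. We have $v\ge d/420$. As $K_Z$ is ample, the inequality is strict if the four sections have a common zero. So $d=2$ and $R$ is finite over $R'$.

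The Hilbert series provides an element $u\in R_{20}\setminus R'$. It generates the quadratic field extension, because $R'$ is normal. For $m\ge23$ we have $uR'_{m-20}\ne0$. Moreover the ratios of elements of $R'_m$ include $y/(x_3x_4)$, $x_4^2/(x_3x_5)$ and $x_3^3/(x_4x_5)$, and these generate the function field of $\bP(3,4,5,7)$. So $\varphi_m$ is birational, contrary to \ref{ass}.
\end{proof}

\section{\bf The basket $\{(5,12),(5,13)\}$}

\begin{prop}\label{156}
The basket $B$ is not $B_{11}$.
\end{prop}

\begin{proof}
Here $P_2,\dots,P_{16}$ are $0,0,0,1,0,1,1,1,2,2,3,3,3,4,5$, while $P_{18}=7$ and $P_{24}=16$. By Theorem~\ref{key}(1), $\varphi_m$ has degree $2$. The associated involution $\iota$ acts on $R$, and it acts on $R_m$ by a sign. It then acts by a sign $s_n$ on every non-zero $R_n$ with $P_{m-n}>0$. This includes all $n\le16$, and at least one of $n=18$ and $n=24$.

Comparing products of degree at most $16$, we get $s_{10}=s_{14}=s_{16}=1$. Then $s_5=s_9=s_7=s_{11}=s_{15}$, and so $s_8=s_{12}=1$ and $s_{13}=s_5$. Thus $s_n=s_5^n$ for $n\le16$. For $n\in\bZ$ put
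$$T(n)=s_5^n\sum_i(-1)^i\operatorname{tr}\big(\iota\,|\,H^i(Z,nK_Z)\big).$$
Then $T(0)=1$, and $T(n)=P_n$ for $2\le n\le16$. By Serre duality $T(1-n)=\eta T(n)$, where $\eta=-s_5$.

We compute $T$ on an $\iota$-equivariant crepant terminal model of $Z$. This model has basket $B$, so it has exactly two non-Gorenstein points, of indices $12$ and $13$. Apply the Lefschetz--Riemann--Roch formula \cite{BFQ,To} to its stack of index one covers. A component of the fixed locus contributes $\zeta^n$ times a polynomial whose degree is at most its dimension, where $\zeta$ is the eigenvalue of $\iota$ on $K$.

Away from the two special points $\zeta=\pm1$, and $\zeta=-1$ along every fixed surface. At the point of index $r$, the number $\zeta^r$ is the sign by which $\iota$ acts on the fiber of $\OO(rK)$. Therefore
$$T(n)=p_+(n)+(-1)^np_-(n)+\alpha(n)+\beta(n).$$
Here $p_\pm$ are polynomials of degree at most $2$, not both of degree $2$. The other two terms satisfy $\alpha(n+12)=\epsilon\alpha(n)$ and $\beta(n+13)=\epsilon'\beta(n)$ for some signs $\epsilon,\epsilon'$.

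To eliminate $\alpha$ and $\beta$, put
$$G(i)=T(i+13)-\epsilon T(i+1)-\epsilon'T(i)+\epsilon\epsilon'T(i-12).$$
Then $G(i)=q_+(i)+(-1)^iq_-(i)$ with $\deg q_\pm\le\deg p_\pm$. If $\epsilon=\epsilon'=1$, then $q_+$ is constant. With $\rho=\epsilon\epsilon'\eta$ we have $G(-i)=\rho G(i)$ and
$$G(0)=(1+\rho)(3-\epsilon'),\quad G(1)=3+3\rho-\rho\epsilon,\quad G(2)=4+2\rho,\quad G(3)=5+2\rho.$$

{\bf Case 1}. $\rho=1$. The polynomials $q_\pm$ are even. Their coefficients $c_\pm$ of $i^2$ satisfy
$$4(c_++c_-)=G(2)-G(0)=2\epsilon',\qquad 8(c_+-c_-)=G(3)-G(1)=1+\epsilon.$$
So $c_+$ and $c_-$ are both non-zero, a contradiction.
\medskip

{\bf Case 2}. $\rho=-1$. The polynomials $q_\pm$ are odd, so $G(3)=3G(1)$. This gives $\epsilon=1$ and $G(i)=i$ for all $i$. Since $q_+$ is not constant, $\epsilon'=-1$, and hence $\eta=1$. Thus
$$T(i+13)=i+T(i+1)-T(i)+T(13-i).$$
Taking $i=5$ and $i=11$, we get $T(18)=5$ and $T(24)=12$. So $\iota$ acts by a sign on neither $R_{18}$ nor $R_{24}$, a contradiction.
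\end{proof}

\section{\bf Proofs of the main results}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Suppose that $\varphi_m$ is not birational for some $m\ge23$. By Propositions \ref{list}, \ref{four}, \ref{easy}, \ref{286}, \ref{210} and \ref{156}, we have $v=\frac1{420}$. According to \cite[Theorem 1.1]{BDY2}, a canonical model with $K^3=\frac1{420}$ and $\chi(\OO)=1$ is a normal hypersurface of degree $46$ in $\bP(4,5,6,7,23)$. This proves (ii).

Such a hypersurface has $K_Z=\OO(1)$. Its equation involves the square of the variable $x_{23}$, since otherwise $Z$ would be uniruled. So $Z$ is a double cover of $\bP(4,5,6,7)$. The function field of this weighted projective space is generated by
$$x_5^2/(x_4x_6),\qquad x_5x_6/(x_4x_7),\qquad x_4^3/x_6^2,$$
and these are ratios of elements of $R_m$ for every $m\ge23$. Hence, for $m\ge23$, the map $\varphi_m$ is birational exactly when $m-23$ lies in the semigroup generated by $4,5,6,7$. That means $m=23$ or $m\ge27$, which proves (i).
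\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{other}}]
By \cite{CZuo} and Theorem~\ref{main} we may assume $\chi(\OO_V)\ge4$. Then $V$ has three linearly independent holomorphic 2-forms. We first find a pencil of degree $6$.

Suppose that the three forms generate a subsheaf of rank $3$. Their determinant gives $P_2>0$, so $P_7\ge P_5$ and $P_6\ge P_4$. The inequality $P_4+P_5+P_6\ge3P_2+P_3+P_7$ of \cite[\S3]{CC1} then gives $P_6\ge2$.

Suppose instead that the rank is $1$ or $2$. Then the determinant of the subsheaf has two independent sections, which define a fibration $Y\to\bP^1$ with fiber $S$. Torsion-free quotients of $\Omega_Y^2$ have pseudo-effective determinant \cite{CP}, and $\det\Omega_Y^2=2K_Y$. So $2K_Y-S$ is pseudo-effective and $6K_Y\succeq S$. As $|S|$ is free, $6\pi^*K\succeq S$.

Let $m\ge27$ and $Q=(m-7)L$. Then $Q\succeq\frac{20}7A$, so $Q^2>8$. If $S$ is not a $(1,2)$-surface, Theorem~\ref{reider} shows that $\varphi_m|_S$ is birational. If it is one, let $C$ be its canonical curve. Then $Q-2C$ is big, and $h_Q(1)\ge13L\cdot C>2$ by \eqref{xi}. So $\varphi_m|_S$ is birational by Lemma~\ref{lift}.

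It remains to separate the fibers. By vanishing, sections of $K_S+\roundup{Q'}$, for a suitable $Q'\sim_\bQ(m-13)L\succeq2A$, can be lifted to $|mK|$ independently from two general fibers. We have $p_g(S)>0$ because $\chi(\OO_V)>1$ (see \cite[\S2]{CC2}). So $K_S+\roundup{Q'}$ has non-zero sections by \cite[Lemma 2.14]{CC2}. Hence $\varphi_m$ is birational.
\end{proof}

\end{document}
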